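\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{The Representability Threshold of a $q$-Polymatroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which $q$-polymatroids on $\F_q^n$ arise from rank-metric codes with any number of columns. The representability threshold of a $q$-matroid is the largest proportion in which it can be mixed with the average of the uniform $q$-matroids to give a limit of representable $q$-polymatroids. Our main theorem determines the threshold of every $q$-matroid up to a factor that is polynomial in $n$ and independent of $q$: it is the reciprocal of the degree needed to define the level sets of the rank function in Pl\"ucker coordinates. We also find the optimal order of the factor within which rank functions can be approximated by codes. For every fixed $q$ it is $n$ for $q$-polymatroids and $\sqrt n$ for $q$-matroids, whether or not non-linear codes are allowed. The order $n$ is attained by a $q$-polymatroid that satisfies all linear rank inequalities.
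\end{abstract}

\tableofcontents

\section{Introduction}

Cyclic flats give an economical way to specify a rank function. Axioms for them were found by Bonin and de Mier for matroids \cite{BdM}, by Csirmaz for polymatroids \cite{Cs}, and by Alfarano and Byrne for $q$-matroids \cite{AB}. Byrne and Fulcher \cite{BF} treated polymatroids on any finite complemented modular lattice, and in particular $q$-polymatroids. Much of the interest in $q$-polymatroids comes from the fact that every linear rank-metric code defines one \cite{GJLR,Sh}. Once the abstract objects have been described, the next question is which of them come from codes.

Jurrius and Pellikaan \cite{JP} asked whether all $q$-matroids do. Counterexamples appear in \cite{CJ,GJ}, and Degen and K\"uhne \cite{DK} proved that almost no $q$-matroid comes from an $\F_{q^m}$-linear code. Less is known for $\F_q$-linear codes in $\F_q^{n\times m}$. Here a representation has an unbounded number of unknown entries, and the corresponding problem for matroids is undecidable \cite{KY}. Alfarano and Degen \cite{AD2} studied particular families and small values of $m$. Dinesen \cite{Di} obtained obstructions for all $m$ by transferring linear rank inequalities and information inequalities to the subspace lattice. He showed that the representable $q$-polymatroids do not fill the polytope of $q$-rank functions \cite{AD1}, even after taking limits, and left the geometry of these regions for further study.

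We give a quantitative answer, consisting of a necessary condition and a sufficient condition that agree up to a factor polynomial in $n$. The \emph{degree} $\deg r$ of a $q$-matroid $r$ is the least $D$ such that, in each Grassmannian, each set $\{U:r(U)\le j\}$ is cut out by forms of degree $D$. Its \emph{representability threshold} $\lambda(r)\in[0,1]$ records how far one can move from the average of the uniform $q$-matroids towards $r$ before leaving the closed cone spanned by codes. Thus $\lambda(r)=1$ exactly when $r$ lies in that cone. Our main result, Theorem~\ref{th:main}, gives
\[
\frac{1}{4n^4\deg r}\ \le\ \lambda(r)\ \le\ \frac{n^3}{\deg r}
\]
for every $q$-matroid on $\F_q^n$, together with a version for $q$-polymatroids. For fixed $n$ the degree can be as large as a constant times $q$, and the theorem determines the order of magnitude of $\lambda(r)$ throughout this range. One consequence is that only polynomially many $q$-matroids, as a function of $q$, come from matrix codes.

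Our second result, Theorem~\ref{th:dist}, concerns multiplicative approximation and is sharp for every fixed $q$. Each $q$-polymatroid is within a factor $n$ of the cone spanned by linear codes, and each $q$-matroid is within a factor $2\sqrt n$. Both orders are optimal, even if we admit non-linear codes. The extremal $q$-polymatroid satisfies every linear rank inequality over $\F_q$. Hence these inequalities, all taken together, improve on the rank axioms by at most a constant factor in the worst case.

We remark that three of our tools are adapted from other subjects. Lemma~\ref{lem:frob} is a characteristic $p$ form of the estimates of Skoda and Waldschmidt \cite{Wa}; its proof uses the Frobenius method of Hochster and Huneke \cite{HH} and Blickle, Musta\c{t}\u{a} and Smith \cite{BMS}. Lemma~\ref{lem:cliff} rests on the linearization of forms by generalized Clifford algebras \cite{BH,Ch}. Lemma~\ref{lem:kakeya} and Corollary~\ref{cor:entropy} carry the Kakeya argument of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, and its entropy form due to Green and Ruzsa \cite{GR}, over to curves of large genus. We include proofs of all three. The idea that very long blocks make arbitrary patterns affordable also occurs in the work of Applebaum and Arkis on secret sharing \cite{AA}.

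Section~\ref{sec:prelim} fixes notation and collects some operations on codes. Section~\ref{sec:degree} introduces the degree and bounds it for representable $q$-polymatroids. Section~\ref{sec:main} constructs codes with prescribed cyclic flats and proves the main theorem. Multiplicative approximation is the subject of Section~\ref{sec:dist}. Section~\ref{sec:comments} compares the results with earlier ones and states what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a power of a prime $p$, $n\ge2$, and $E=\F_q^n$. We write $\mL$ for the lattice of subspaces of $E$ and $\mL_k$ for the set of those of dimension $k$. The indicator function of $\mF\subseteq\mL$ is $\one_\mF$, and $[k]=\{1,\dots,k\}$. We identify a $q$-polymatroid with its rank function. The following definitions agree with \cite{BF}.

\begin{definition}
A \emph{$q$-polymatroid} on $E$ is a non-decreasing function $r:\mL\to\mathbb R$ such that $r(0)=0$ and $r(U)+r(V)\ge r(U+V)+r(U\cap V)$ for all $U,V\in\mL$.
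\begin{enumerate}
\item It is \emph{normalized} if $r(U)\le\dim U$ for all $U$. It has \emph{denominator} $b\in\mathbb N$ if $br$ is integer-valued. A \emph{$q$-matroid} is a normalized $q$-polymatroid with denominator $1$.
\item A subspace $Z$ is a \emph{flat} if $r(V)>r(Z)$ for all $V>Z$. It is \emph{cyclic} if every hyperplane $H$ of $Z$ satisfies either $r(H)=r(Z)$, or $r(Z)-r(H)<r(\langle x\rangle)$ for some $x\in Z\setminus H$.
\end{enumerate}
\end{definition}

The uniform $q$-matroid of rank $k$ is $u_k(U)=\min\{k,\dim U\}$. For $F\le E$ we put $\chi_F(U)=0$ if $U\le F$, and $\chi_F(U)=1$ otherwise.

A matrix $X\in\F_q^{n\times m}$ defines the linear map $x\mapsto xX$ on $E$, whose restriction to $U$ we denote by $X|_U$.

\begin{definition}
The $q$-polymatroid of a linear rank-metric code $C\le\F_q^{n\times m}$ is
\[
r_C(U)=\frac1m\dim\{X|_U:X\in C\}.
\]
A $q$-polymatroid is \emph{representable} if it equals $r_C$ for some $m$ and $C$. We denote by $\mR$ the closure in $\mathbb R^{\mL}$ of the set of positive multiples of representable $q$-polymatroids.
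\end{definition}

It is convenient to describe codes dually and to allow extension fields.

\begin{definition}
A \emph{system of width $m$} is a $K$-linear map $T$ from $E\otimes_{\F_q}K^m$ to a $K$-vector space, where $K$ is a finite extension of $\F_q$. Its \emph{dimension function} is $d_T(U)=\dim_K T(U\otimes K^m)$.
\end{definition}

\begin{lemma}\label{lem:ops}
The following hold.
\begin{enumerate}
\item The representable $q$-polymatroids are the functions $d_T/m$, where $T$ is a system of width $m$.
\item Let $T,T'$ be systems of widths $m,m'$ and let $t\ge0$ be an integer. Then $d_T+d_{T'}$ and $\min\{d_T,t\}$ are dimension functions of systems of widths $m+m'$ and $m$, respectively.
\item The functions $u_k$, $\chi_F$ and $U\mapsto\dim((U+F)/F)$ are representable.
\item Rational convex combinations of representable $q$-polymatroids are representable. In particular, $\mR$ is a convex cone.
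\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\F_q^{n\times m}$ with the dual of $E\otimes\F_q^m$. If $K=\F_q$ and $C$ is the image of the transpose of $T$, then $d_T=mr_C$, and every code arises in this way. Regarding a system over $K$ as one over $\F_q$ multiplies both $d_T$ and $m$ by $[K:\F_q]$. This proves Part 1.

Extending scalars does not change $d_T$, so in Part 2 we may take $T$ and $T'$ over the same large field $K$. For the sum we use $T\oplus T'$. For the minimum we compose $T$ with a map to $K^t$ that has maximal rank on each of the finitely many spaces $T(U\otimes K^m)$. Part 3 follows by applying this to the quotient maps $E\to E/F$. For Part 4, take a direct sum of copies of the given systems whose total widths are in the required proportions.
\end{proof}

By a \emph{form} on $\mL_k$ we mean a homogeneous polynomial in the Pl\"ucker coordinates. Its coefficients are in $\F_q$ unless we say otherwise. If $a_1,\dots,a_t\in K$ are linearly independent over $\F_q$ and $F_1,\dots,F_t$ are forms of the same degree, then for $U\in\mL_k$,
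\begin{equation}\label{eq:descent}
\textstyle\sum_i a_iF_i(U)=0\quad\Longleftrightarrow\quad F_1(U)=\dots=F_t(U)=0.
\end{equation}
Over an extension field, a single affine chart contains all of $\mL_k$.

\begin{lemma}\label{lem:chart}
Let $k\in[n-1]$ and $K\supseteq\F_{q^n}$. We can identify $E\otimes K$ with $K^k\oplus K^{n-k}$ so that, for every $U\in\mL_k$, the space $U\otimes K$ is the graph of a matrix $Z_U\in K^{(n-k)\times k}$. Let $z$ be an $(n-k)\times k$ matrix of variables.
\begin{enumerate}
\item For each $g\in K[z]$ of degree at most $D$, there is a form $G$ of degree $D$ over $K$ such that $G(U)=0$ if and only if $g(Z_U)=0$.
\item For each form $G$ of degree $D$ over $K$, there is such a polynomial $g$ of degree at most $kD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $E$ with $\F_{q^n}$ and map $x$ to $(x,x^q,\dots,x^{q^{n-1}})\in K^n$. The Moore determinant $\det(x_j^{q^{i-1}})_{i,j\in[t]}$ is non-zero whenever $x_1,\dots,x_t$ are independent over $\F_q$. With $t=n$ we get an isomorphism $E\otimes K\to K^n$. With $t=k$ we see that $U\otimes K$ projects isomorphically onto the first $k$ coordinates, and so is a graph.

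The new Pl\"ucker coordinates differ from the old ones by an invertible $K$-linear substitution. Up to signs and a common non-zero factor, they are the minors of $Z_U$. These minors have degree at most $k$, and they include the empty minor $1$ and the entries of $Z_U$. Parts 1 and 2 follow by homogenizing and dehomogenizing.
\end{proof}

\section{The Degree of a \texorpdfstring{$q$}{q}-Polymatroid}\label{sec:degree}

In this section we show that the subspaces on which a code has noticeably small rank satisfy equations of bounded degree. Minors give equations whose degree grows with $m$, and our task is to remove this dependence.

\begin{definition}
Let $k\in[n-1]$. The \emph{degree} $\deg\mF$ of $\mF\subseteq\mL_k$ is the least $D\ge1$ such that $\mF$ is the set of common zeros in $\mL_k$ of some forms of degree $D$. The \emph{level sets} of a $q$-polymatroid $r$ are the sets
\[
\mF_{k,\theta}=\{U\in\mL_k:r(U)\le\theta\},
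\]
and $\deg r$ is the maximum of $\deg\mF_{k,\theta}$ over $k\in[n-1]$ and $\theta\in\mathbb R$.
\end{definition}

Multiplying by Pl\"ucker coordinates shows that $\mF$ is also defined by forms of any degree greater than $\deg\mF$. The degree can be computed by linear algebra over $\F_q$.

\begin{remark}
A $q$-matroid satisfies $r(U)=\min_Z\{r(Z)+\dim U-\dim(U\cap Z)\}$, where $Z$ runs over its cyclic flats \cite{AB,BF}. Hence $\mF_{k,j}$ is the union of the Schubert varieties $\{U:\dim(U\cap Z)\ge k-j+r(Z)\}$. The degree therefore measures the algebraic complexity of the way the cyclic flats are placed in $\mL$.
\end{remark}

\begin{lemma}\label{lem:maxdeg}
Every $\mF\subseteq\mL_k$ has degree at most $qn^2/4$.
\end{lemma}

\begin{proof}
Let $U\notin\mF$ and choose a basis of $E$ whose first $k$ vectors span $U$. Let $p_0$ be the Pl\"ucker coordinate indexed by $[k]$, and let $p_1,\dots,p_d$, with $d=k(n-k)$, be those whose index sets differ from $[k]$ in one element. The form $p_0\prod_{i\in[d]}(p_0^{q-1}-p_i^{q-1})$ vanishes at every member of $\mL_k$ except $U$. Its degree is $(q-1)d+1\le qn^2/4$.
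\end{proof}

\begin{example}\label{ex:paving}
Let $2\le k\le n-2$, and let $\mF\subseteq\mL_k$ be a family whose members meet pairwise in dimension at most $k-2$. Then $u_k-\one_\mF$ is a paving $q$-matroid \cite{GJ}. So for $0<\varepsilon\le1$ the function $u_k-\varepsilon\one_\mF$ is a $q$-polymatroid. Its cyclic flats are $0$, $E$ and the members of $\mF$, which have rank $k-\varepsilon$.

Take $k=2$ and $\mF=\{\langle e_1+ae_3,\,e_2+ae_4\rangle:a\in\F_q\}$. Together with $\langle e_3,e_4\rangle$, these $q$ spaces are the points of a conic in Pl\"ucker space. A form of degree $D$ that is non-zero at $\langle e_3,e_4\rangle$ has at most $2D$ zeros on the conic. Hence $\deg\mF\ge q/2$.
\end{example}

The \emph{multiplicity} of a polynomial at a point is the lowest degree of a term in its expansion about that point. The next lemma exchanges high multiplicity for low degree.

\begin{lemma}\label{lem:frob}
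Let $K$ be a finite field of characteristic $p$. Let $P\in K[z_1,\dots,z_d]$ have degree at most $R$, and multiplicity at least $\nu>0$ at every point of $Y\subseteq K^d$. If $P(y_0)\ne0$, then some $g\in K[z]$ of degree at most $dR/\nu$ vanishes on $Y$ but not at $y_0$.
\end{lemma}

\begin{proof}
Let $t$ be a power of $p$ and put $a=\lceil dt/\nu\rceil$. Every element of $K$ is a $t$-th power. Grouping monomials by their exponents modulo $t$, we can therefore write
\[
P^a=\sum_{\alpha\in\{0,\dots,t-1\}^d}g_\alpha(z)^t\,z^\alpha,\qquad \deg g_\alpha\le\frac{aR}{t}\le\frac{dR}{\nu}+\frac Rt.
\]
Degrees are integers, so for large $t$ all the $g_\alpha$ have degree at most $dR/\nu$. At least one of them is non-zero at $y_0$.

Let $y\in Y$, and let $I$ be the ideal generated by the polynomials $(z_i-y_i)^t=z_i^t-y_i^t$. The multiplicity of $P^a$ at $y$ is at least $dt$, so $P^a\in I$. Modulo $I$ we have $g_\alpha(z)^t\equiv g_\alpha(y)^t$, and the monomials $z^\alpha$ form a basis of $K[z]/I$. It follows that $g_\alpha(y)=0$ for every $\alpha$.
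\end{proof}

\begin{theorem}\label{th:degree}
Let $r\in\mR$, $k\in[n-1]$, $\mF\subseteq\mL_k$ and $0<\eta\le\theta$. Suppose that $r\le\theta-\eta$ on $\mF$ and $r\ge\theta$ on $\mL_k\setminus\mF$. Then
\[
\deg\mF\le k(n-k)\,\theta/\eta.
\]
\end{theorem}

\begin{proof}
Put $d=k(n-k)$. Suppose first that $r=d_T/m$, where $T$ is a system over a field $K\supseteq\F_{q^n}$. By Lemma~\ref{lem:chart}, the space $U\otimes K^m$ is the graph of $Z_U\otimes I_m$. Writing $T=(T_0,T_1)$ accordingly, we see that $mr(U)$ is the rank of $A(Z_U)$, where
\[
A(z)=T_0+T_1(z\otimes I_m).
\]
The entries of $A(z)$ have degree at most one in the $d$ variables $z$.

Fix $U_0\in\mL_k\setminus\mF$ and let $R=mr(U_0)\ge m\theta$. Choose an $R\times R$ submatrix of $A(z)$ whose determinant $P$ is non-zero at $Z_{U_0}$. Put $\nu=R-m(\theta-\eta)$. For $U\in\mF$, the submatrix has corank at least $\nu$ at $Z_U$. After row operations with constant coefficients, at least $\nu$ of its rows vanish at $Z_U$. So $P$ has multiplicity at least $\nu$ there.

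Since $R\ge m\theta$, we have $R/\nu\le\theta/\eta$. Lemma~\ref{lem:frob} now gives a polynomial of degree at most $D=\lfloor d\theta/\eta\rfloor$ that vanishes at $Z_U$ for all $U\in\mF$, but not at $Z_{U_0}$. By Lemma~\ref{lem:chart} and \eqref{eq:descent}, some form of degree $D$ over $\F_q$ vanishes on $\mF$ but not at $U_0$. As $U_0$ was arbitrary, $\deg\mF\le D$.

The ratio $\theta/\eta$ is unaffected by scaling, so the result holds for multiples of representable $q$-polymatroids. A general $r\in\mR$ is within any $\delta>0$ of such a multiple. We apply the result to that multiple with $\theta-\delta$ and $\eta-2\delta$, and let $\delta$ tend to $0$.
\end{proof}

For $n\ge4$ there are more than $2^{q^{\lceil n/2\rceil(\lfloor n/2\rfloor-1)}}$ $q$-matroids on $E$ \cite{DK}. For large $q$, very few of them come from matrix codes.

\begin{corollary}\label{cor:count}
Every $q$-matroid in $\mR$ has degree at most $n^3$. The number of $q$-matroids in $\mR$ is at most $q^{c(n)}$, where $c(n)$ depends only on $n$.
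\end{corollary}

\begin{proof}
For $0\le j<k$, apply Theorem~\ref{th:degree} to $\mF_{k,j}$ with $\theta=j+1$ and $\eta=1$. This gives the first claim. Each of these level sets is thus determined by a subspace of the space of forms of degree $n^3$. That space has dimension at most some $B=B(n)$, and so has at most $q^{B^2}$ subspaces. There are fewer than $n^2$ pairs $(k,j)$, and the level sets together with $r(E)$ determine $r$.
\end{proof}

\section{Determining the Threshold of a \texorpdfstring{$q$}{q}-Polymatroid}\label{sec:main}

We now show that, up to a factor polynomial in $n$, the degree is the only obstruction to representing a $q$-matroid. Put $\bar u=(u_1+\dots+u_n)/n$. This $q$-polymatroid is representable by Lemma~\ref{lem:ops}.

\begin{definition}
For a normalized $q$-polymatroid $r$ and $\lambda\in[0,1]$, let $r_\lambda=(1-\lambda)\bar u+\lambda r$. The \emph{representability threshold} of $r$ is
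\[
\lambda(r)=\max\{\lambda\in[0,1]:r_\lambda\in\mR\}.
\]
\end{definition}

One direction of the main theorem follows from the previous section.

\begin{proposition}\label{prop:upper}
Let $r$ be normalized with denominator $b$. If $r_\lambda\in\mR$, then $\lambda\le bn^3/\deg r$.
\end{proposition}

\begin{proof}
We may assume that $\lambda>0$. A level set of $r$ other than $\varnothing$ and $\mL_k$, which have degree one, equals $\mF_{k,j/b}$ for an integer $0\le j<kb$. Let $c\le k$ be the value of $\bar u$ on $\mL_k$. Theorem~\ref{th:degree} applies to $r_\lambda$ with $\theta=(1-\lambda)c+\lambda(j+1)/b\le k$ and $\eta=\lambda/b$. It gives $\deg\mF_{k,j/b}\le bk^2(n-k)/\lambda\le bn^3/\lambda$.
\end{proof}

\begin{theorem}\label{th:main}
Let $r$ be a normalized $q$-polymatroid on $\F_q^n$ with denominator $b$. Then
\[
\frac1{4n^4\deg r}\le\lambda(r)\le\frac{bn^3}{\deg r}.
\]
Moreover, $r_\lambda$ is the $q$-polymatroid of a linear rank-metric code for every rational $\lambda$ with $0\le\lambda\le1/(4n^4\deg r)$.
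\end{theorem}

To construct the codes, we first turn a polynomial into a matrix of affine functions whose corank is the same at all zeros of the polynomial.

\begin{lemma}\label{lem:cliff}
Let $K$ be a field containing a primitive $e$-th root of unity $\zeta$, and let $f\in K[z_1,\dots,z_d]$ have degree at most $e$. There exist an integer $s\ge1$ and an $es\times es$ matrix $A(z)$, with entries of degree at most one, such that for all $y\in K^d$,
\[
\dim\ker A(y)=\begin{cases}s&\text{if }f(y)=0,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $v_i$, $i\in\mathbb Z/e\mathbb Z$, be a basis of $K^e$, and define $\Delta v_i=\zeta^iv_i$. We claim that for every $g$ of degree at most $e$ there is a square matrix $B$, with entries of degree at most one, such that $B^e=gI$.

This is clear for $g=0$. Suppose that $B^e=gI$ and that $\ell_1,\dots,\ell_e$ have degree at most one. Define $Sv_i=\ell_iv_{i+1}$. Then $S^e=\ell_1\cdots\ell_eI$ and $\Delta S=\zeta S\Delta$. So $X=B\otimes\Delta$ and $Y=I\otimes S$ satisfy $XY=\zeta YX$. The Gaussian binomial coefficients $\binom ei_\zeta$ vanish for $0<i<e$, and hence
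\[
(X+Y)^e=X^e+Y^e=(g+\ell_1\cdots\ell_e)I.
\]
The claim follows by induction on the number of terms of $g$.

Now choose $B$, of size $s$ say, with $B^e=(f+1)I$. Let $A$ act on $(K^s)^{\mathbb Z/e\mathbb Z}$ by $(w_i)_i\mapsto(Bw_i-w_{i+1})_i$. The kernel of $A(y)$ consists of the sequences $w_i=B(y)^iw_0$ with $B(y)^ew_0=w_0$. This last condition says that $f(y)w_0=0$.
\end{proof}

The next result is the main step. For the families of Example~\ref{ex:paving}, it determines up to a polynomial factor how far the rank of a code can drop on a prescribed set of cyclic flats.

\begin{theorem}\label{th:flats}
Let $k\in[n-1]$, let $\mF\subseteq\mL_k$ have degree $D$, and let $0\le\varepsilon\le1$.
\begin{enumerate}
\item If $\varepsilon$ is rational and $\varepsilon\le1/(3k^2D)$, then $u_k-\varepsilon\one_\mF$ is representable.
\item If $u_k-\varepsilon\one_\mF\in\mR$, then $\varepsilon\le k^2(n-k)/D$.
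\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 is Theorem~\ref{th:degree} with $\theta=k$ and $\eta=\varepsilon$.

For Part 1, let $F_1,\dots,F_t$ be forms of degree $D$ defining $\mF$, and choose $e\in\{kD,kD+1\}$ prime to $p$. Let $K$ be a finite field that contains $\F_{q^n}$ and a primitive $e$-th root of unity, with $[K:\F_q]\ge t$. By \eqref{eq:descent} and Lemma~\ref{lem:chart}, there is an $f\in K[z]$ of degree at most $e$ such that $f(Z_U)=0$ exactly when $U\in\mF$. Let
\[
A(z)=A_0+\sum_{i\in[n-k],\,l\in[k]}z_{il}A_{il}
\]
be the $es\times es$ matrix that Lemma~\ref{lem:cliff} gives for $f$.

Put $m=kes$ and write $K^m=(K^{es})^k$. In the coordinates of Lemma~\ref{lem:chart}, an element of $E\otimes K^m$ is a pair of arrays $x=(x_{jl})_{j,l\in[k]}$ and $y=(y_{il})_{i\in[n-k],\,l\in[k]}$ with entries in $K^{es}$. For $U\in\mL_k$, the pair lies in $U\otimes K^m$ if and only if $y_{il}=\sum_j(Z_U)_{ij}x_{jl}$ for all $i$ and $l$. Define a system of width $m$ by
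\[
T(x,y)=\Big((x_{jl}-\delta_{jl}x_{11})_{j,l\in[k]},\ \ A_0x_{11}+\sum_{i,l}A_{il}y_{il}\Big),
\]
where $\delta_{jl}$ is the Kronecker delta. We compute $d_T$ in three ranges of dimensions.

Let $U\in\mL_k$. An element of $U\otimes K^m$ lies in $\ker T$ if and only if $x_{jl}=\delta_{jl}w$ for some $w$ with $A(Z_U)w=0$. Therefore $d_T(U)=km-s\one_\mF(U)$.

Let $\dim V<k$ and choose $U\in\mL_k$ containing $V$. The projection of $V\otimes K$ to $K^k$ lies in a hyperplane. So there is a non-zero $c\in K^k$ such that every element of $V\otimes K^m$ satisfies $\sum_jc_jx_{jl}=0$ for all $l$. For an element of $\ker T$ this reads $c_lw=0$ for all $l$, which forces $w=0$. Therefore $d_T(V)=m\dim V$.

If $\dim V>k$, then $d_T(V)\ge km-s$ by monotonicity, and so $d_T(V)+s\dim V\ge k(m+s)$.

The three computations show that
\[
\min\{d_T+s\dim,\ k(m+s)\}=(m+s)u_k-s\one_\mF.
\]
By Lemma~\ref{lem:ops}, the left side is the dimension function of a system of width $m+s$. Thus $u_k-\varepsilon_0\one_\mF$ is representable for
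\[
\varepsilon_0=\frac s{m+s}=\frac1{ke+1}\ge\frac1{3k^2D}.
\]
Convex combinations with $u_k$ give all smaller rational values of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound is Proposition~\ref{prop:upper}. Let $D=\deg r$ and let $\lambda\le1/(4n^4D)$ be rational. Since $r$ is normalized and has denominator $b$,
\[
r=u_n-\frac1b\sum_{k=1}^n\sum_{j=0}^{kb-1}\one_{\mF_{k,j/b}}.
\]
With $\varepsilon_k=\lambda nk/(1-\lambda)$, it follows that
\begin{equation}\label{eq:comb}
r_\lambda=\lambda u_n+\sum_{k=1}^n\sum_{j=0}^{kb-1}\frac{1-\lambda}{nkb}\big(u_k-\varepsilon_k\one_{\mF_{k,j/b}}\big).
\end{equation}
This is a rational convex combination. As $1-\lambda\ge3/4$, we have $\varepsilon_k\le1/(3n^2D)$. Hence the bracketed functions with $k<n$ are representable by Theorem~\ref{th:flats}. Those with $k=n$ equal $u_n$ or $(1-\varepsilon_n)u_n+\varepsilon_nu_{n-1}$. By Lemma~\ref{lem:ops}, the right side of \eqref{eq:comb} is representable.
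\end{proof}

In particular, $\mR$ contains a scaled copy of the whole polytope of normalized $q$-polymatroids, and for fixed $n\ge4$ the best scale about $\bar u$ has order $1/q$.

\begin{corollary}\label{cor:scale}
Every normalized $q$-polymatroid on $\F_q^n$ satisfies $\lambda(r)\ge1/(n^6q)$. If $n\ge4$, then some $q$-matroid on $\F_q^n$ satisfies $\lambda(r)\le2n^3/q$.
\end{corollary}

\begin{proof}
For rational-valued $r$, the first claim follows from Theorem~\ref{th:main} and Lemma~\ref{lem:maxdeg}. It extends to all $r$ because the normalized $q$-polymatroids form a rational polytope and $\mR$ is closed. For the second claim, use the $q$-matroid of rank two in Example~\ref{ex:paving}.
\end{proof}

\section{The Distortion of a \texorpdfstring{$q$}{q}-Polymatroid}\label{sec:dist}

We now fix $q$, let $n$ grow, and measure approximation multiplicatively. We also admit non-linear codes.

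\begin{definition}
For a random matrix $X\in\F_q^{n\times m}$ with any distribution, let $h_X(U)$ be the Shannon entropy $H(X|_U)$. We denote by $\mN$ the closure of the set of positive multiples of all the functions $h_X$. For $\mathcal C\in\{\mR,\mN\}$, the \emph{distortion} of a $q$-polymatroid $r$ with respect to $\mathcal C$ is
\[
\dist(r,\mathcal C)=\inf\{\alpha\ge1:g\le r\le\alpha g\text{ for some }g\in\mathcal C\}.
\]
\end{definition}

If $X$ is uniform on a linear code $C$, then $h_X$ is a positive multiple of $r_C$. So $\mR\subseteq\mN$ and $\dist(r,\mN)\le\dist(r,\mR)$.

A \emph{linear rank inequality} over $\F_q$ is an inequality $\sum_{I\subseteq[t]}\alpha_I\dim\sum_{i\in I}W_i\ge0$ that holds for all subspaces $W_1,\dots,W_t$ of all finite $\F_q$-vector spaces. A $q$-polymatroid $r$ \emph{satisfies} it if $\sum_I\alpha_I\,r(\sum_{i\in I}U_i)\ge0$ for all $U_1,\dots,U_t\in\mL$.

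We start with the upper bounds. The first uses a greedy choice of atoms, like the one that computes the function $\mu_f$ in \cite{BF}.

\begin{proposition}\label{prop:dist}
Every $q$-polymatroid $r$ on $\F_q^n$ has $\dist(r,\mR)\le n$. Every $q$-matroid $r$ on $\F_q^n$ has $\dist(r,\mR)\le2\sqrt n$.
\end{proposition}

\begin{proof}
Put $F_0=0$ and $w_0=0$. For $i\in[n]$, choose $x_i\notin F_{i-1}$ with $w_i=r(\langle x_i\rangle)$ as small as possible, and put $F_i=F_{i-1}+\langle x_i\rangle$. The $w_i$ are non-decreasing, so $g=\sum_i(w_i-w_{i-1})\chi_{F_{i-1}}$ lies in $\mR$. Let $U\ne0$, and let $i$ be least with $U\le F_i$. Then $g(U)=w_i$. Since $U$ contains a vector outside $F_{i-1}$, we get $w_i\le r(U)\le w_1+\dots+w_i\le nw_i$.

Now let $r$ be a $q$-matroid and let $F$ be its largest subspace of rank zero. Choose $W$ minimizing $r(W)-\dim W/\sqrt n$, and put $\delta(U)=\dim((U+W)/W)$. Comparing $W$ with $0$ gives $r(W)\le\sqrt n$. Comparing it with $U+W$ gives $r(U)\ge r(U+W)-r(W)\ge\delta(U)/\sqrt n$. We also have $r\ge\chi_F$ and
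\[
r(U)\le r(U\cap W)+\delta(U)\le\sqrt n\,\chi_F(U)+\delta(U).
\]
So $g=(\chi_F+\delta/\sqrt n)/2\in\mR$ satisfies $g\le r\le2\sqrt n\,g$.
\end{proof}

\begin{theorem}\label{th:dist}
For every prime power $q$ there is a constant $c>0$ such that the following hold for all $n$.
\begin{enumerate}
\item Some $q$-polymatroid $r$ on $\F_q^n$ satisfies every linear rank inequality over $\F_q$ and has $\dist(r,\mN)\ge cn$.
\item Some $q$-matroid $r$ on $\F_q^n$ has $\dist(r,\mN)\ge c\sqrt n$.
\end{enumerate}
\end{theorem}

We will place cyclic flats of rank one at many points of an algebraic curve. The rank axioms allow a further point of the curve to have large rank, but we will see that codes do not.

We need two facts from \cite[Section 2]{DKSS} about a non-zero polynomial $P\in\F_Q[y_1,\dots,y_b]$. First, the sum of its multiplicities over $\F_Q^b$ is at most $Q^{b-1}\deg P$. Second, taking a Hasse derivative of order $i$ lowers the multiplicity at a point by at most $i$. Recall also that $P$ has multiplicity at least $\mu$ at a point exactly when all its Hasse derivatives of order less than $\mu$ vanish there.

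In the next two statements, $Q>16$, and $G$ is an effective divisor on a smooth projective absolutely irreducible curve over $\F_Q$, with Riemann--Roch space $L(G)$. We fix distinct rational points $P_0,P_1,\dots,P_N$ outside the support of $G$, where $N>8\deg G$.

\begin{lemma}\label{lem:kakeya}
Let $\Phi\subseteq L(G)^m$ be non-empty. Put $B_i=\{f(P_i):f\in\Phi\}\subseteq\F_Q^m$ and $B=B_1\cup\dots\cup B_N$. Then $\log_Q|B_0|\le1+\log_4|B|$.
\end{lemma}

\begin{proof}
Let $b=\lfloor\log_Q|B_0|\rfloor$. It suffices to show that $|B|\ge4^b$, and we may assume that $b\ge1$. For a uniformly random linear map $\pi:\F_Q^m\to\F_Q^b$, the expected number of ordered pairs in $B_0$ with the same image is at most $|B_0|+|B_0|^2/Q^b\le2|B_0|^2/Q^b$. By the Cauchy--Schwarz inequality, some $\pi$ has $|\pi(B_0)|\ge Q^b/2$. Replacing each $f$ by $\pi\circ f$ does not increase $|B|$. We may therefore assume that $m=b$ and $|B_0|\ge Q^b/2$.

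Suppose that $|B|<4^b$. For a large integer $\mu$ we then have
\[
|B|\binom{2\mu+b-1}{b}<\binom{8\mu+b}{b}.
\]
By counting linear conditions, some non-zero $P\in\F_Q[y_1,\dots,y_b]$ of degree at most $8\mu$ has multiplicity at least $2\mu$ at every point of $B$.

Let $P'$ be a Hasse derivative of $P$ of order less than $\mu$, and let $f\in\Phi$. The function $P'(f)$ lies in $L(8\mu G)$. It vanishes to order at least $\mu$ at each of $P_1,\dots,P_N$, because $P'$ has multiplicity at least $\mu$ on $B$. Since $N\mu>8\mu\deg G$, this function is zero. In particular, $P'(f(P_0))=0$.

Thus $P$ has multiplicity at least $\mu$ at every point of $B_0$. This gives $\mu Q^b/2\le8\mu Q^{b-1}$, which contradicts $Q>16$.
\end{proof}

\begin{corollary}\label{cor:entropy}
Every random element $f$ of $L(G)^m$ satisfies
\[
H(f(P_0))\le(\log_4Q)\max_{i\in[N]}H(f(P_i)).
\]
\end{corollary}

\begin{proof}
Let $H_i=H(f(P_i))$, measured in bits, and fix $\delta>0$. Concatenate $t$ independent copies of $f$ to get a random element of $L(G)^{mt}$. Let $\Phi$ be the set of outcomes whose value at $P_i$ has probability between $2^{-t(H_i+\delta)}$ and $2^{-t(H_i-\delta)}$ for every $0\le i\le N$. By the weak law of large numbers, $\Phi$ has probability at least $1/2$ for large $t$. Then $|B_i|\le2^{t(H_i+\delta)}$ and $|B_0|\ge2^{t(H_0-\delta)-1}$. Apply Lemma~\ref{lem:kakeya}, divide by $t$, and let first $t\to\infty$ and then $\delta\to0$.
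\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dist}]
Put $\ell=q^5$ and $Q=\ell^2$. For each $\gamma\in\{\ell,\ell^2,\ell^3,\dots\}$, the tower of Garcia and Stichtenoth \cite{GS} contains a curve over $\F_Q$ of genus at most $\gamma$ with at least $(\ell-1)\gamma\ge31\gamma$ rational points. Choose distinct rational points $P_\infty,P_0,\dots,P_N$ with $N=25\gamma$, and let $G=3\gamma P_\infty$. Then $N>8\deg G$.

Let $V$ be the $\F_Q$-dual of $L(G)$. Its dimension over $\F_q$ is at most $10(3\gamma+1)\le40\gamma$. Let $s_i\in V$ be evaluation at $P_i$. Subtracting $\gamma$ points from $G$ leaves a divisor of degree $2\gamma$, which is non-special. By the Riemann--Roch theorem, any $\gamma$ of $s_0,\dots,s_N$ are therefore independent over $\F_Q$.

Let $w\ge1$ and $\tau=\lfloor\gamma/2\rfloor$, and regard $E'=V^w$ as a vector space over $\F_q$. For $0\le i\le N$ and $S\subseteq[N]$, put
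\[
Y_i=(\F_Qs_i)^w,\qquad Y_S=\sum_{i\in S}Y_i.
\]
We first show that every $g\in\mN$ on $E'$ satisfies
\begin{equation}\label{eq:kakeya}
g(Y_0)\le(5\log_2q)\max_{i\in[N]}g(Y_i).
\end{equation}
Every $\F_q$-linear functional on $V$ has the form $v\mapsto\operatorname{Tr}_{\F_Q/\F_q}(v(f))$ for a unique $f\in L(G)$. Its restriction to $\F_Qs_i$ determines, and is determined by, $f(P_i)$. Hence a random linear map $X:E'\to\F_q^m$ corresponds to a random $f\in L(G)^{mw}$ with $h_X(Y_i)=H(f(P_i))$. Corollary~\ref{cor:entropy} gives \eqref{eq:kakeya} for $h_X$, and the inequality is preserved by scaling and limits.

We now construct $r$. Call an $\F_q$-subspace $U$ of $E'$ \emph{small} if $U\le Y_S$ for some $S\subseteq[N]$ with $|S|<\tau$. For two sets of size less than $\tau$, independence gives $Y_S\cap Y_{S'}=Y_{S\cap S'}$. So among the sets $S$ that witness that $U$ is small, there is one, $S(U)$, contained in all the others.

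Choose a finite extension $K$ of $\F_q$ and vectors $v_1,\dots,v_N\in K^\tau$, any $\tau$ of which are independent. Define
\[
W_U=\begin{cases}\langle v_i:i\in S(U)\rangle_K&\text{if $U$ is small,}\\K^\tau&\text{otherwise,}\end{cases}\qquad r(U)=\dim_KW_U.
\]
We claim that $W_{U+U'}=W_U+W_{U'}$ for all $U,U'$. This is clear unless both spaces are small. If they are, put $S=S(U)\cup S(U')$. When $|S|<\tau$, the sum $U+U'$ is small and $S(U+U')=S$. When $|S|\ge\tau$, the sum is not small and both sides equal $K^\tau$. This proves the claim.

It follows that $U\mapsto W_U$ is monotone, and so $W_{U\cap U'}\le W_U\cap W_{U'}$. Hence $r$ is a $q$-polymatroid. Since the $W_U$ are also vector spaces over $\F_q$, the claim shows that $r$ satisfies every linear rank inequality over $\F_q$. We have $r(Y_i)=1$ for $i\in[N]$. On the other hand, $Y_0\cap Y_S=0$ whenever $|S|<\tau$, so every non-zero subspace of $Y_0$ has rank $\tau$. If $g\in\mN$ and $g\le r\le\alpha g$, then \eqref{eq:kakeya} yields
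\begin{equation}\label{eq:alpha}
\tau=r(Y_0)\le\alpha g(Y_0)\le5\alpha\log_2q.
\end{equation}
For Part 1 we take $w=1$, so that $\dim E'\le40\gamma$.

For Part 2 we take $w=\tau$, so that $\dim E'\le40\gamma^2$, and define
\[
r'(U)=\min_{A\le U}\{r(A)+\dim U-\dim A\}.
\]
This function is integer-valued and $0\le r'\le\dim$. It is monotone, because a minimizer $A$ for $U$ can be replaced by $A\cap U'$ for any $U'\le U$. It is submodular, because minimizers $A,A'$ for $U,U'$ give the choices $A+A'$ and $A\cap A'$ for $U+U'$ and $U\cap U'$. So $r'$ is a $q$-matroid. We have $r'(Y_i)\le1$ for $i\in[N]$, and $r'(Y_0)=\min\{\tau,\dim Y_0\}=\tau$. Hence \eqref{eq:alpha} also holds with $r'$ in place of $r$.

Finally, given $n$, choose the largest admissible $\gamma$ with $40\gamma\le n$ in Part 1, and with $40\gamma^2\le n$ in Part 2. Then $\gamma>n/(40\ell)$ and $\gamma>\sqrt{n/40}/\ell$, respectively. Pull the rank function back along a linear surjection $\pi:\F_q^n\to E'$, giving $U$ the rank of $\pi(U)$. This preserves the rank axioms, the property of being a $q$-matroid, and all linear rank inequalities. It does not reduce the distortion, as we see by restricting to a complement of $\ker\pi$. Both bounds now follow from \eqref{eq:alpha}. There are only finitely many $n$ for which no $\gamma$ is available. For these we take $r=u_n$ and decrease $c$.
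\end{proof}

\begin{remark}
The cyclic flats of the $q$-polymatroid $r$ on $E'$ are $E'$ and the spaces $Y_S$ with $|S|<\tau$. Indeed, these are its flats, and each has the same rank as its hyperplanes, because a smaller flat has codimension at least $10$ in it. The weighted lattice of cyclic flats is thus a truncated Boolean lattice, weighted by height. The obstruction lies in the way this lattice is embedded.
\end{remark}

\section{Final Comments}\label{sec:comments}

We finish by comparing our results with the existing obstructions to representability and by noting their limits.

\begin{remark}
In \cite{Di}, a $q$-polymatroid is called entropic if, up to scaling, it is given by random variables attached to subspaces in such a way that sums of subspaces correspond to joint variables. The variables need not be the values of a random linear map. The $q$-polymatroid in Part 1 of Theorem~\ref{th:dist} is entropic in this sense, since it comes from the subspaces $W_U$. So the strict inclusion of the representable class in the entropic class, proved in \cite{Di}, has a multiplicative gap of order $n$, which is the largest possible. The same gap separates the entropic class from non-linear codes, including the almost affine codes of \cite{BD}.
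\end{remark}

\begin{remark}
A $q$-matroid that comes from an $\F_{q^m}$-linear code is the dimension function of a system $T$ of width one. Its level sets are given by Schubert conditions with respect to $\ker T$. These are linear in the Pl\"ucker coordinates, so such a $q$-matroid has degree one. Corollary~\ref{cor:count} shows that the multilinear $q$-matroids of \cite{AD2} obey a bound of the same kind, whatever the number of columns.
\end{remark}

\begin{remark}
Theorem~\ref{th:main} is an approximate characterization. It does not decide whether a $q$-matroid of small degree is itself representable, and we do not expect its powers of $n$ to be optimal. By Lemma~\ref{lem:maxdeg}, its upper bound is informative only when $q$ is large compared with $n$. For small $q$, what we obtain is Corollary~\ref{cor:scale} and the results of Section~\ref{sec:dist}. The upper bound also depends on the denominator $b$. It remains open to find an invariant that determines the threshold of every real-valued $q$-polymatroid up to a factor depending only on $n$.
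\end{remark}

\end{document}
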